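\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Tc}{\mathcal T}
\newcommand{\eb}{\mathbf e}
\newcommand{\nb}{\mathbf n}
\newcommand{\qb}{\mathbf q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Prescribing the roots of Ehrhart polynomials}
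\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all multisets of complex numbers that occur as the roots of an Ehrhart polynomial, apart from negative integers. The only constraints are that the polynomial has rational coefficients and is positive on the nonnegative integers. For reflexive polytopes, we determine all multisets that occur as the roots off the line $\Re(z)=-1/2$. The only further constraint is symmetry. In particular, the roots of Ehrhart polynomials are exactly the algebraic numbers other than $0,1,2,\ldots$.
\end{abstract}

\maketitle

\section*{Introduction}

Much of the work on roots of Ehrhart polynomials, for instance \cite{BDDPS}, \cite{BHW}, \cite{Bra}, \cite{HHK} and \cite{Hig}, asks what is special about these roots. We answer this question when the dimension is unrestricted.

We begin with the basic notions. Write $\NN=\{0,1,2,\ldots\}$. For an integral convex polytope $\Pc\subset\RR^d$ of dimension $d$, the function $i(\Pc,n)=|n\Pc\cap\ZZ^d|$ on $\NN$ is a polynomial of degree $d$ with rational coefficients, the \emph{Ehrhart polynomial} of $\Pc$. The \emph{$\delta$-polynomial} of $\Pc$ is
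$$\delta(t)=(1-t)^{d+1}\sum_{n\ge0}i(\Pc,n)t^n .$$
Two classes of polytopes will appear.
\begin{itemize}
\item $\Pc$ is \emph{IDP} (has the integer decomposition property) if, for all $n\geq 1$, each integer point of $n\Pc$ is a sum of $n$ integer points of $\Pc$. A rational polytope with this property is automatically integral.
\item $\Pc$ is \emph{reflexive} if it is defined by inequalities $\langle a,p\rangle\le1$ with $a\in\ZZ^d$. These polytopes correspond to Gorenstein toric Fano varieties. They satisfy $i(\Pc,-1-n)=(-1)^di(\Pc,n)$; equivalently, $\delta(t)=t^d\delta(1/t)$ (\cite{Hibi}). Hence $\delta(t)=(1+t)^d\gamma\bigl(t/(1+t)^2\bigr)$ for a unique $\gamma\in\ZZ[x]$, the \emph{$\gamma$-polynomial} of $\Pc$.
\end{itemize}

Beck, De Loera, Develin, Pfeifle and Stanley \cite{BDDPS} showed that positive real roots can be arbitrarily large, and conjectured that every root $\zeta$ satisfies $-d\le\Re(\zeta)\le d-1$. Higashitani \cite{Hig} and Ohsugi and Shibata \cite{OS} disproved this. The largest modulus of a root has order $d^2$ (\cite{BHW}, \cite{Bra}). For reflexive polytopes, attention has centered on Golyshev's \emph{canonical line} $\Re(z)=-1/2$ (\cite{Gol}). The polytopes with all roots on this line are characterized for $d\le7$ in \cite{HHK}. Hibi, Higashitani and Ohsugi \cite{HHO} constructed reflexive polytopes with a prescribed number of non-real roots, all on the line, and with the other roots in $(-1,0)$.

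These results locate or count roots. We prescribe their exact values and multiplicities.

\begin{Theorem}\label{main}
Let $g\in\QQ[n]$ satisfy $g(0)=1$ and $g(n)>0$ for all $n\in\NN$.

{\rm (a)} There are an IDP polytope $\Pc$ and a product $\Qc$ of unimodular simplices with
\begin{equation}\label{factor}
i(\Pc,n)=g(n)\,i(\Qc,n).
\end{equation}
All roots of $i(\Qc,n)$ are then negative integers.

{\rm (b)} If also $g(-1-n)=(-1)^{\deg g}g(n)$, then \eqref{factor} holds for an IDP reflexive polytope $\Pc$ and a reflexive polytope $\Qc$ all of whose Ehrhart roots have real part $-1/2$.
\end{Theorem}

In both parts, the hypotheses on $g$ are necessary for \eqref{factor}. The resulting classification of root multisets is Corollary \ref{multi}. The statement is modeled on the theorem of Boyle and Handelman \cite{BH}, which characterizes the spectra of primitive nonnegative matrices once zero eigenvalues are ignored. Liu, Tao and Xin \cite{LTX} recently solved a related realization problem, for the signs of the coefficients.

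In Section 1 we realize integer polynomials with well-separated negative roots close to zero as $\delta$-polynomials and as $\gamma$-polynomials. In Section 2 we reduce Theorem \ref{main} to this result.

\section{Two families of integral polytopes}

The goal of this section is the next theorem. Limits and estimates of polynomials are always coefficientwise.

\begin{Theorem}\label{real}
Let $s\ge4$, and let $c_0>c_1>\cdots>c_{s-1}>0$ be real numbers. Let $H_m\in\ZZ[x]$ be polynomials of degree at most $s$ with $H_m(0)=1$ and
$$\lim_{m\to\infty}H_m(y/m)=C(y):=\prod_{i=0}^{s-1}(1+c_iy).$$
There is a constant $d_0$ such that, for all large $m$,

{\rm (A)} $H_m$ is the $\delta$-polynomial of an IDP polytope of each dimension $d\ge d_0$;

{\rm (B)} $H_m$ is the $\gamma$-polynomial of an IDP reflexive polytope of each dimension $d\ge d_0\log m$.
\end{Theorem}

We construct two families of polytopes whose polynomials have a common form, and then solve one system of Diophantine equations for their parameters.

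\subsection{How to compute the polynomials}

Let $E$ be a finite set. Given nonnegative integers $\nb=(n_J)$ indexed by the nonempty subsets $J\subset E$, form the bipartite graph which has $E$ on the left and has, for each $J$, exactly $n_J$ right vertices with neighborhood $J$. For $I\subset E$, let $N_I(\nb)$ be the number of sets of right vertices that can be perfectly matched with $I$. Put
$$\Gamma(\nb)=\sum_{I\subset E}N_I(\nb)x^{|I|}.$$
Sorting these sets by the neighborhoods of their elements gives
\begin{equation}\label{NI}
N_I(\nb)=\sum_{\mathbf a}\prod_J\binom{n_J}{a_J},
\end{equation}
where $\mathbf a$ runs over the nonnegative integer vectors with $\sum a_J=|I|$ and $N_I(\mathbf a)=1$. We use \eqref{NI} to define $N_I$ on all integer vectors. Let $\eps_J$ be the unit vector indexed by $J$.

Let $\Delta_J=\conv(0,\eb_a:a\in J)\subset\RR^E$ and $\Delta_a=\Delta_{\{a\}}$. For a Minkowski sum $K=\sum y_J\Delta_J$ with $y_J\ge0$, put $h_K(U)=\sum_{J\cap U\ne\emptyset}y_J$. Write $z^\pm=\max(\pm z,0)$ and $z(U)=\sum_{a\in U}z_a$. The $\ell^1$-distance from $z\in\RR^E$ to $K$ is $\|z\|_1$ minus the value of a maximum flow, in which the source $J$ sends at most $y_J$ to the elements of $J$ and the element $a$ receives at most $z_a^+$. By the max-flow min-cut theorem,
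\begin{equation}\label{cut}
\dist(z,K)=\max_{U\cap U'=\emptyset}\bigl(z(U)-z(U')-h_K(U)\bigr).
\end{equation}
If $z$ and the $y_J$ are integral, there is an integral maximum flow.

Fix $0<t<1$. The two parts of Theorem \ref{real} use the following two settings:
\begin{align*}
\text{(A)}\quad&Z=\NN,&\rho&=1-t,&x&=t;\\
\text{(B)}\quad&Z=\ZZ,&\rho&=(1-t)/(1+t),&x&=t/(1+t)^2.
\end{align*}
Expectations will refer to independent random variables $b_j$ that take the value $n\in Z$ with probability $\rho t^{|n|}$. In both settings $\EE[\rho b_j^+]=x$. For integral $y_J$, define
$$\Phi(K)=\rho^{|E|}\sum_{z\in Z^E}t^{\dist(z,K)}.$$
On a line parallel to $\eb_a$, the distance to $K$ is convex and is least at $z_a=0$. Adding the segment $f\Delta_a$ to $K$, where $f\in\NN$, repeats this least value $f$ more times. Thus
\begin{equation}\label{seg}
\Phi(K+f\Delta_a)=\Phi(K)+\rho f\,\Phi(K'),
\end{equation}
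where $K'$ is the projection of $K$ to $\RR^{E\setminus\{a\}}$.

We need one known formula, due to Ohsugi and Tsuchiya \cite[Propositions 3.3 and 3.4]{OT} and based on \cite{KP}; see \cite{DK} for the form stated here. \emph{For a bipartite graph $G$, the convex hull $\Qc_G$ of the origin, the vectors $\eb_v$ for vertices $v$, and the vectors $\eb_u+\eb_v$ for edges $uv$ has $\delta$-polynomial $\sum_St^{|S|/2}$, where $S$ runs over the vertex sets of matchings of $G$, each set counted once.} The passage from (A) to (B) below follows the idea of \cite{OT} and \cite{OT2}.

\begin{Lemma}\label{compute}
For $j$ in a finite set $V$, let $K_j=w_j\Delta_{J_j}$, where $w_j\in\NN$, and $w_j=1$ unless $|J_j|=1$. Put $\nb=\sum w_j\eps_{J_j}$ and $\Phi=\Phi(\sum b_j^+K_j)$. Then $\EE[\Phi]=\Gamma(\nb)$. If $w_j=1$ and $J_j=J$, then also
\begin{align*}
{\rm(A)}\quad&\EE[\rho b_j\Phi]=\Gamma(\nb+\eps_J)-(1-t)\Gamma(\nb);\\
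{\rm(B)}\quad&\EE[\rho b_j\Phi]=\Gamma(\nb+\eps_J)-\Gamma(\nb),\qquad
\EE[\rho b_j^-\Phi]=x\Gamma(\nb-\eps_J).
\end{align*}
\end{Lemma}

\begin{proof}
By \eqref{seg} and independence, $\EE[\Phi]$ depends on the indices with $J_j=\{a\}$ only through their total weight. So for the first assertion we may assume that all $w_j=1$. Let $G$ be the graph of $\nb$, with $v$ vertices, and let $\psi(b,z)=\|b\|_1+\dist(z,\sum b_j^+K_j)$. Then $\EE[\Phi]=\rho^v\sum_{Z^v}t^\psi$.

For $(b,z)\in\NN^v$, the flow description shows that $(b,z)\in n\Qc_G$ if and only if $\psi(b,z)\le n$. Hence the quoted formula settles (A). In (B), sort the points by their set $U$ of nonnegative coordinates, and apply (A) to the subgraph induced on $U$:
$$\sum_{\ZZ^v}t^\psi=\sum_U\frac{t^{v-|U|}}{(1-t)^v}\sum_{S\subset U}t^{|S|/2}
=\rho^{-v}\sum_Sx^{|S|/2}.$$

Next let $b,b'$ be two of the random variables, and let $\phi$ be a function on $\NN$ of polynomial growth. Comparing the coefficients of each $\phi(n)$ gives
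\begin{align*}
\text{(A)}\quad&\EE[\rho b\,\phi(b)]=\EE[\phi(b+b')]-(1-t)\EE[\phi(b)];\\
\text{(B)}\quad&\EE[\rho b\,\phi(b^+)]=\EE[\phi(b^++b'^+)]-\EE[\phi(b^+)],\qquad
\EE[\rho b^-\phi(b^+)]=x\phi(0).
\end{align*}
For example, in the first identity of (B) both coefficients are $n\rho^2t^n$ for $n\ge1$, and $-x$ for $n=0$. Apply these identities to $b=b_j$, with the other variables fixed.
\end{proof}

From now on, let $k=s-1$, $[k]=\{1,\ldots,k\}$, $q_0=(s!)^2$ and $q=2^kq_0$. By \eqref{NI}, for $|I|\le s$ the value of $N_I$ modulo $s!$ depends only on its argument modulo $q_0$. Let $\qb$ have entry $q$ at each nonempty $J\subset[k]$. For positive integers $m_1,\ldots,m_k$, put
$$\nb=\qb+\sum_{a=1}^km_a\eps_{\{a\}},\qquad
F_I=x^{|I|}\prod_{a\in[k]\setminus I}(1+m_ax).$$
A right vertex with neighborhood $\{a\}$ can only be matched with $a$. Therefore
\begin{equation}\label{expand}
\Gamma:=\Gamma(\nb)=\sum_{I\subset[k]}N_I(\qb)F_I,
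\end{equation}
and the same holds with any nonnegative integer vector in place of $\qb$. For $J\ne\emptyset$, set
$$X_J=\Gamma(\nb+\eps_J)-\Gamma=\sum_I\bigl(N_I(\qb+\eps_J)-N_I(\qb)\bigr)F_I.$$

\begin{Proposition}\label{family}
In each setting there is an integer matrix $B=(B_{J,I})_{J,I\subset[k]}$, depending only on $s$, with the following properties. We have $\det B\equiv\pm1\pmod{s!}$, and the polynomials $Y_J=x\sum_IB_{J,I}F_I$ satisfy $Y_\emptyset=x\Gamma$. For positive integers $m_a,\alpha_J,\beta_J$ with
\begin{equation}\label{adm}
\alpha_J<\beta_J\quad(J\ne\emptyset),\qquad 4\sum_{J\ne\emptyset}\beta_J<\beta_\emptyset,
\end{equation}
consider the polynomial
$$\Theta=\Gamma+\sum_{J\ne\emptyset}\alpha_JX_J+\sum_J\beta_JY_J .$$
In {\rm(A)} it is the $\delta$-polynomial of an IDP polytope whose dimension depends only on $s$. In {\rm(B)} it is the $\gamma$-polynomial of an IDP reflexive polytope of dimension $O_s(\log(\beta_\emptyset m_1\cdots m_k))$. It also occurs in every larger dimension.
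\end{Proposition}

The last assertion follows by taking pyramids in (A) and bipyramids in (B). We prove the others in the next two subsections.

\subsection{The first family}

We work in setting (A). Let $V$ contain, for each nonempty $J\subset[k]$, exactly $q$ \emph{ordinary} indices of type $J$, with $K_j=\Delta_J$. Single out one of them and call it $j(J)$. For each $a\in[k]$, let $V$ contain one further index with $K_j=m_a\Delta_a$.

Number the nonempty subsets of $[k]$ as $J_1,J_2,\ldots$. Choose nested sets of ordinary indices
$$\emptyset=S_\emptyset\subset S_{J_1}\subset S_{J_2}\subset\cdots$$
so that $S_{J_l}$ has $lq_0+1$ indices of type $J_l$ and $lq_0$ of every other type. For $(b,z)\in\RR_{\ge0}^V\times\RR_{\ge0}^k$, put
\begin{align*}
\psi_J(b,z)&=\sum_{j\notin S_J}b_j+\dist\Bigl(z,\sum_{j\notin S_J}b_jK_j\Bigr)\\
&=\max_{U\subset[k]}\Bigl(z(U)+\sum_{j\notin S_J}(1-h_{K_j}(U))b_j\Bigr).
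\end{align*}
These functions are convex, and $\psi_J\le\psi_\emptyset$. Let $\beta'_J=\beta_J$ for $J\ne\emptyset$, and $\beta'_\emptyset=\beta_\emptyset+1-\sum\alpha_J>0$. Define
$$\Pc=\Bigl\{(b,z,z_0)\ge0:\ \psi_\emptyset\le1,\ \
z_0\le\sum_{J\ne\emptyset}\alpha_Jb_{j(J)}+\sum_J\beta'_J(1-\psi_J)\Bigr\}.$$
This is a rational polytope of dimension $d=|V|+s$.

To see that $\Pc$ is IDP, let $(b,z,z_0)$ be an integer point of $n\Pc$. Consider flows from the sources $b_jK_j$ to $z$. The sets $V\setminus S_J$ are nested, and an augmenting path never decreases the outflow of a source. Hence a single integral flow maximizes the outflow from $V\setminus S_J$ for all $J$. It expresses $(b,z)$ as a sum of $\psi_\emptyset(b,z)$ integer points of the forms $(\eb_j,\kappa)$, with $\kappa\in K_j$, and $(0,\eb_a)$. Add zeros to obtain $n$ summands.

We have $\psi_J(0,\eb_a)=1$, while $\psi_J(\eb_j,\kappa)$ is $1$ for $j\notin S_J$ and $\|\kappa\|_1$ for $j\in S_J$. By the choice of the flow, these values add up to $\psi_J(b,z)$. So the heights of $\Pc$ above the summands are nonnegative integers whose sum is the height of $n\Pc$ above $(b,z)$. We can therefore distribute $z_0$ among the summands.

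Now we compute $\delta(t)$ from
$$i(\Pc,n)=\sum_{\psi_\emptyset(b,z)\le n}\Bigl(1+\sum_{J\neq\emptyset}\alpha_Jb_{j(J)}+\sum_J\beta'_J(n-\psi_J)\Bigr).$$
By Lemma \ref{compute}, the summand $1$ contributes $(1-t)\Gamma$, and $b_{j(J)}$ contributes $X_J+t\Gamma$. To handle $n-\psi_J$, add a left vertex $0$ and join it to the indices in $S_J$. This turns $\nb$ and $\qb$ into vectors $\nb^J$ and $\qb^J$. By \eqref{cut}, the function $\|b\|_1+\dist$ for the enlarged system is $\max(\psi_\emptyset,z_0+\psi_J)$. Hence $1+n-\psi_J$ contributes $\Gamma(\nb^J)$, and $n-\psi_J$ contributes
$$Y_J:=\Gamma(\nb^J)-(1-t)\Gamma=t\sum_{I\subset[k]}B_{J,I}F_I,\qquad
B_{J,I}=N_I(\qb)+N_{I\cup\{0\}}(\qb^J).$$
In particular $Y_\emptyset=t\Gamma$. The contributions add up to $\Theta$.

Finally, modulo $s!$ the number $N_I(\qb)$ is $1$ for $I=\emptyset$ and $0$ otherwise. For $J\ne\emptyset$ we have $\qb^J\equiv\eps_{J\cup\{0\}}-\eps_J\pmod{q_0}$. By \eqref{NI}, the value of $N_{I\cup\{0\}}$ at the latter vector is $(-1)^{|I|}$ if $I\subset J$, and $0$ otherwise. Thus, modulo $s!$, the matrix $B$ is triangular with diagonal entries $\pm1$. This proves Proposition \ref{family} in setting (A).

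\subsection{The reflexive family}

We work in setting (B), and begin with a general construction. Let $V$ be a finite ordered set. Give each $j\in V$ a multiset $\pi(j)$ of at most two earlier indices, its \emph{parents}. Give it also two polytopes $K_j^+,K_j^-\subset\RR^{\{0,\ldots,k\}}$, each a sum of simplices $\Delta_J$ with coefficients in $\NN$. Write $h_j^\pm=h_{K_j^\pm}$, and assume that
\begin{equation}\label{convex}
h_j^+(U)+h_j^-(U)\le2-|\pi(j)|+\sum_{l\in\pi(j)}h_l^+(U)\qquad\text{for all $j$ and $U$}.
\end{equation}
Parents are always counted with multiplicity.

Put $v_j^+=\eb_j$ and $v_j^-=-\eb_j+\sum_{l\in\pi(j)}\eb_l$. The map $b\mapsto p=\sum_j(b_j^+v_j^++b_j^-v_j^-)$ is a bijection of $\RR^V$ and of $\ZZ^V$. Its inverse is computed from the last index downwards by
$$b_l=p_l-\sum_{j:\,l\in\pi(j)}b_j^-.$$
The same induction shows that each $b_l^-$ is a maximum of finitely many integral linear forms in $p$. Define
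$$K(b)=\sum_j(b_j^+K_j^++b_j^-K_j^-),\qquad
\Psi(p,z)=\|b\|_1+\dist(z,K(b)).$$

\begin{Lemma}\label{refl}
The set $\Pc=\{\Psi\le1\}$ is an IDP reflexive polytope of dimension $d=|V|+s$, and its $\gamma$-polynomial is $\EE[\Phi(K(b))]$.
\end{Lemma}

\begin{proof}
Fix $U$, and put $\mu_j^\pm=1-h_j^\pm(U)$. Then
$$\|b\|_1-h_{K(b)}(U)=\sum_j\mu_j^+p_j+\sum_j\Bigl(\mu_j^++\mu_j^--\sum_{l\in\pi(j)}\mu_l^+\Bigr)b_j^-.$$
The coefficients of the $b_j^-$ are nonnegative by \eqref{convex}. So by \eqref{cut}, $\Psi$ is a maximum of finitely many integral linear forms in $(p,z)$. It is positive away from the origin, and hence $\Pc$ is a rational polytope of dimension $d$.

An integral maximum flow expresses an integer point $(p,z)$ as a sum of $\Psi(p,z)$ integer points of the forms $(v_j^\pm,\kappa)$, with $\kappa\in K_j^\pm$, and $(0,\pm\eb_a)$. All of them have $\Psi=1$. Thus $\Pc$ is IDP, hence integral, hence reflexive. Finally $\delta(t)=(1-t)^d\sum_{\ZZ^d}t^\Psi$, so that $\gamma(x)=\rho^d\sum_{\ZZ^d}t^\Psi=\EE[\Phi(K(b))]$.
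\end{proof}

The parents let us fit long segments into few dimensions. Given $M\ge1$, choose $l\ge0$ with $2^{l+1}\le M+1<2^{l+2}$. A \emph{chain of total weight $M$ in direction $a$} consists of indices with $K_j^+=w_j\Delta_a$ and $K_j^-=\{0\}$, where the successive weights $w_j$ are
$$1,\ 2,\ 4,\ \ldots,\ 2^l,\ M+1-2^{l+1}.$$
The first index has no parent, and every other one has its predecessor as a double parent. Then \eqref{convex} holds. We call the index in position $l+1$ the \emph{top}; its weight $2^l$ exceeds $M/4$.

Take a chain of total weight $m_a$ in each direction $a\in[k]$, and one of total weight $\beta_\emptyset$ in direction $0$. For each nonempty $J\subset[k]$, add $q-1$ indices without parents, with $K_j^+=\Delta_J$ and $K_j^-=\{0\}$. Add also one index $j(J)$ with
$$K_{j(J)}^+=\Delta_J+\alpha_J\Delta_0,\qquad K_{j(J)}^-=(\beta_J-\alpha_J)\Delta_0,$$
whose only parent is the top of the chain in direction $0$. It satisfies \eqref{convex} because $\beta_J<\beta_\emptyset/4$. The dimension is as claimed in Proposition \ref{family}.

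We have $K(b)=K'(b)+f(b)\Delta_0$. Here $K'(b)\subset\RR^k$ is a sum as in Lemma \ref{compute}, with vector $\nb$, and
$$f(b)=\sum_{j\text{ in chain }0}w_jb_j^++\sum_{J\ne\emptyset}\bigl(\alpha_Jb_{j(J)}+\beta_Jb_{j(J)}^-\bigr).$$
By \eqref{seg}, $\Phi(K(b))=(1+\rho f(b))\Phi(K'(b))$. Lemmas \ref{compute} and \ref{refl} now give $\gamma=\Theta$, with $Y_\emptyset=x\Gamma$ and $Y_J=x\Gamma(\nb-\eps_J)$.

By \eqref{expand}, we have $B_{J,I}=N_I(\qb-\eps_J)$, where $\eps_\emptyset=0$. Modulo $s!$ this is $N_I(-\eps_J)$, which equals $(-1)^{|I|}$ if $I\subset J$ and $0$ otherwise. So again $\det B\equiv\pm1\pmod{s!}$. Proposition \ref{family} is proved.

\subsection{A proof of Theorem \ref{real}}

We must solve $\Theta=H_m$ in positive integers of size $O(m)$ that satisfy \eqref{adm}. The argument is the same in both settings. We start from an approximate solution and remove the error one coefficient at a time.

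\smallskip
\noindent\emph{Step 1: a real solution of the limiting equation.}
For distinct positive $r_1,\ldots,r_k$, put $\Pi_I=\prod_{a\in[k]\setminus I}(1+r_ay)$. Write $\Pi=\Pi_\emptyset$, and omit braces in subscripts. By Lagrange interpolation, for $1\le l\le k$ the $\Pi_I$ with $|I|=l$ span $\RR[y]_{\le k-l}$. Hence $\Pi,\Pi_1,\ldots,\Pi_k$ is a basis of $\RR[y]_{\le k}$, and there are unique $r_0,A_1,\ldots,A_k$ with
\begin{equation}\label{lim}
C=\Pi+y\Bigl(r_0\Pi+\sum_aA_a\Pi_a\Bigr).
\end{equation}
Substituting $y=-1/r_a$ gives
\begin{equation}\label{Aa}
A_a=-\frac{\prod_{i=0}^k(r_a-c_i)}{r_a\prod_{a'\in[k]\setminus\{a\}}(r_a-r_{a'})}.
\end{equation}

Choose each $r_a$ slightly larger than $c_a$, with $r_1,\ldots,r_k$ algebraically independent over $\QQ(c_0,\ldots,c_k)$. Then the $A_a$ are positive and as small as we wish, and $r_0$ is close to $c_0$. Choose $\bar\alpha_J>0$ with $\sum_{J\ni a}\bar\alpha_J=A_a$ for all $a$. Put $\bar\beta_J=2\bar\alpha_J$ for $J\ne\emptyset$, and define $\bar\beta_\emptyset$ by $\sum_JB_{J,\emptyset}\bar\beta_J=r_0$. Since $B_{\emptyset,\emptyset}=1$, the number $\bar\beta_\emptyset$ is close to $c_0$. So these numbers satisfy \eqref{adm}, and it suffices to solve $\Theta=H_m$ in integers with
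\begin{equation}\label{near}
m_a=r_am+o(m),\qquad\alpha_J=\bar\alpha_Jm+o(m),\qquad\beta_J=\bar\beta_Jm+o(m).
\end{equation}

\smallskip
\noindent\emph{Step 2: the available corrections.}
Let $1\le w\le s$. For $\phi\in x^w\ZZ[x]$ of degree at most $s$, put
$$[\phi]_w=(m/y)^w\phi(y/m)\ \in\ W_w:=\{\sigma\in\RR[y]_{\le s-w}:\sigma(0)\in\ZZ\}.$$
Let $\Gc\subset\ZZ[x,m_1,\ldots,m_k]$ be the group generated by the $X_J$ and the $xF_I$. We say that $\phi\in\Gc$ has \emph{order $w$ and symbol $\sigma$} if $x^w$ divides $\phi$ and $[\phi]_w\to\sigma$ whenever $m_a/m\to r_a$ for all $a$. The symbols of order $w$ form a subgroup $\Sigma_w$ of $W_w$. We use the following elements.
$$\begin{array}{c|c|c}
\phi&\text{order}&\text{symbol}\\ \hline
xF_I&|I|+1&\Pi_I\\
X_J&1&\sum_{a\in J}\Pi_a\\
X_{aa'}-X_a-X_{a'}&2&-2^{k-2}q\,\Pi_{aa'}
\end{array}$$
The first two rows are immediate. For the third, the coefficient of $F_I$ in $X_J$ depends only on $J\cap I$, and vanishes if $J\cap I=\emptyset$. So only sets $I\supset\{a,a'\}$ survive. For $I=\{a,a'\}$, the three coefficients count the right vertices of the graph of $\qb$ adjacent to $a$ or $a'$, to $a'$, and to $a$, respectively. There are $2^{k-2}q$ vertices adjacent to both.

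Since $Y_J$ has order $1$ and symbol $B_{J,\emptyset}\Pi$, condition \eqref{near} implies $\Theta(y/m)\to C(y)$. Moreover, $\partial F_I/\partial m_a$ is $F_{I\cup\{a\}}$ for $a\notin I$ and $0$ otherwise. So \eqref{near} also implies
\begin{equation}\label{tau}
\Bigl[\frac{\partial\Theta}{\partial m_a}\Bigr]_1\longrightarrow
\tau_a:=(1+r_0y)\Pi_a+y\sum_{a'\ne a}A_{a'}\Pi_{aa'} .
\end{equation}

The table shows that each $\Sigma_w$ spans $\RR[y]_{\le s-w}$. We claim that \emph{$\Sigma_w$ is dense in $W_w$ for $w\ge2$, and $\Sigma_1+\sum_a\ZZ\tau_a$ is dense in $W_1$.}

Let $2\le l<k$ and $|I|=l+1$. For $a,a'\in I$ we have
$$\Pi_{I\setminus a}-\Pi_{I\setminus a'}=(r_a-r_{a'})\,y\Pi_I.$$
As $|I|\ge3$, the numbers $r_a-r_{a'}$ generate a dense subgroup of $\RR$. So the closure of the group generated by the $\Pi_{I'}$ with $|I'|=l$ contains $y\RR[y]_{\le k-l-1}$. Since $\Pi_{I'}(0)=1$, this proves the claim for $3\le w<s$. Also $\Sigma_s=\ZZ=W_s$.

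For $w=2$, the case $l=2$ and the third row of the table show that the closure of $\Sigma_2$ contains $y\RR[y]_{\le k-3}$. The elements $\Pi_a-\Pi_{a'}$ of $\Sigma_2$ have constant term zero. Their coefficients at $y^{k-1}$ are $r_1\cdots r_k(1/r_a-1/r_{a'})$, and these generate a dense subgroup of $\RR$ because $k\ge3$. Together with $\Pi_a(0)=1$, this proves the claim for $w=2$.

For $w=1$, let $\mu$ be a linear form on $\RR[y]_{\le k}$ that is integral on $\Pi$, the $\Pi_a$ and the $\tau_a$. By Kronecker's theorem, it suffices to show that $\mu$ is an integer multiple of evaluation at $0$. After subtracting such a multiple, we may assume that $\mu(\Pi)=0$. Regard $r_0$ and the $A_a$ as rational functions of $r_1,\ldots,r_k$. Differentiating \eqref{lim} with respect to $r_a$ gives
$$\sum_{a'}\mu(\Pi_{a'})\frac{\partial A_{a'}}{\partial r_a}=-\mu(\tau_a)\in\ZZ$$
at our chosen point. By algebraic independence, the rational function on the left is constant. By \eqref{Aa}, $\partial A_a/\partial r_a$ has a pole along $r_a=0$, and the other derivatives do not. Hence $\mu(\Pi_a)=0$ for all $a$, and $\mu=0$. The claim follows.

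\smallskip
\noindent\emph{Step 3: a congruence.}
Let $D=|\det B|$. Every prime factor of $D$ exceeds $s$. Consider the determinant of the coefficients of $x,\ldots,x^s$ in $Y_\emptyset,X_1,\ldots,X_k$. It is an integer polynomial in $m_1,\ldots,m_k$, of degree at most $k$ in each variable. Its part of highest total degree is the corresponding determinant for $xF_\emptyset,F_1,\ldots,F_k$, namely
$$\pm\,m_1\cdots m_k\prod_{a<a'}(m_a-m_{a'}).$$
So modulo each prime factor of $D$ it is a nonzero polynomial and, by the degree bound, a nonzero function. By the Chinese remainder theorem we can choose $m_a=r_am+O(1)$ for which the determinant is prime to $D$.

Now round $\bar\alpha_Jm$ and $\bar\beta_Jm$ to integers. By adjusting $\beta_\emptyset,\alpha_{\{1\}},\ldots,\alpha_{\{k\}}$ by less than $D$, we can arrange that
$$R:=(H_m-\Theta)/D\ \in\ x\ZZ[x].$$
Both $H_m(y/m)$ and $\Theta(y/m)$ tend to $C(y)$, so $[R]_1=o(m)$.

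\smallskip
\noindent\emph{Step 4: removing the error.}
We have two kinds of moves. First, $DxF_I$ is a fixed integer combination of the $Y_J$. So we can subtract from $R$ any integer combination of the generators of $\Gc$ with coefficients $o(m)$, by changing the $\alpha_J$ and $\beta_J$ by $o(m)$. Second, we can replace each $m_a$ by $m_a+Du_a$, for fixed integers $u_a$. Since $\Theta$ is affine in each $m_a$, by \eqref{tau} this subtracts from $R$ some $\phi\in x\ZZ[x]$ with $[\phi]_1\to\sum u_a\tau_a$. We use the second kind only for $w=1$.

Suppose that \eqref{near} holds, that $x^w$ divides $R$, and that $[R]_w=o(m)$. Choose elements of $\Gc$ of order $w$ whose symbols form a basis of $\RR[y]_{\le s-w}$. For large $m$, the polynomial $R$ is a real combination of them with coefficients $o(m)$. Subtract the combination with rounded coefficients. Then $[R]_w$ stays in a compact subset of $W_w$.

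Let $\eta>0$. By compactness and Step 2, there is a finite list of fixed moves, or combinations of moves, such that for each large $m$ one of them makes all coefficients of $[R]_w$ smaller than $\eta$ in absolute value. Let $\eta$ tend to $0$ so slowly with $m$ that \eqref{near} is preserved. We obtain $[R]_w=o(1)$. The constant term of $[R]_w$ is an integer, so it vanishes for large $m$. Hence $x^{w+1}$ divides $R$, and if $w<s$ then
$$[R]_{w+1}=(m/y)[R]_w=o(m).$$
After the steps $w=1,\ldots,s$ we have $R=0$. Thus $\Theta=H_m$, and Proposition \ref{family} gives Theorem \ref{real}. \qed

\section{Ehrhart polynomials with prescribed roots}

We now prove Theorem \ref{main}. For $f\in\RR[n]$, put
$$C_f(y)=e^{-y}\sum_{n\ge0}f(n)\frac{y^n}{n!}.$$
The map $f\mapsto C_f$ sends $n(n-1)\cdots(n-j+1)$ to $y^j$. So $C_f$ is a polynomial with the same degree and leading coefficient as $f$.

Torres \cite{Tor} proved that the $\delta$-polynomial of $\Pc\times[0,\ell]^N$ has simple negative roots for large $N$. We need a counterpart for $C_f$ that assumes only the positivity of the values of $f$.

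\begin{Lemma}\label{roots}
Let $f\in\RR[n]$ be positive on $\NN$, and let $\ell>0$. For all large $N$, the polynomial $C_{(1+\ell n)^Nf}$ has only simple negative roots.
\end{Lemma}

\begin{proof}
Call $f$ \emph{good} if it is positive on $\NN$ and
$$G_f(y)=\sum_{n\ge0}f(n)\frac{(-y)^n}{n!}=e^{-y}C_f(-y)$$
has $\deg f$ distinct positive zeros. With $\theta=y\,d/dy$, we have $G_{uf}=u(\theta)G_f$.

A polynomial that is positive on $\NN$ has an even number of roots in each interval $(j,j+1)$, $j\in\NN$. It is therefore a product of a positive constant, factors $n+a$ with $a>0$, and factors $u=(n-a)^2+c$ that are positive on $\NN$. If $f$ is good and $a>0$, then $(n+a)f$ is good, by Rolle's theorem applied to $y^aG_f$ on $[0,\infty]$. It remains to show that, for good $f$, the polynomial $u(1+\ell n)^Nf$ is good for large $N$.

Fix an integer $M>\max(0,a,a+c)$. Let $G=G_{(1+\ell n)^Nf}$, with zeros $0<y_1<\cdots<y_r$, and put $y_{r+1}=\infty$. For $0\le j\le M$, let $\eta_j=\exp(-N\ell/(1+\ell j))$. The function $(1+\ell n)e^{-n\ell/(1+\ell j)}$ of $n\ge0$ has its only maximum at $n=j$. By dominated convergence, as $N\to\infty$, the $j$th term of the series for $G(\eta_j)$ dominates the sum of the absolute values of all other terms. The same holds for $u(\theta)G(\eta_j)$, and for $\theta G(\eta_M)$. Hence, for large $N$:
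\begin{itemize}
\item $u(\theta)G$ has sign $(-1)^j$ at $\eta_j$, and $\eta_0<\cdots<\eta_M$;
\item $y_M<\eta_M<y_{M+1}$, by Rouch\'e's theorem;
\item $\lambda=\theta G/G$ is close to $M$ at $\eta_M$, and so $\lambda(\eta_M)>a$.
\end{itemize}

With $\omega_i=y/(y-y_i)$, we have $\lambda=-y+\sum\omega_i$ and, for $y>0$,
$$\theta\lambda=\lambda-\sum_i\omega_i^2=-y-\sum_i\frac{yy_i}{(y-y_i)^2}<0.$$
For $M\le j\le r$, the function $\lambda$ thus decreases from $+\infty$ to $-\infty$ on $(y_j,y_{j+1})$. Let $\xi_j$ be the point of this interval where $\lambda=a$. Then $\xi_M>\eta_M$. At $\xi_j$ we have $\omega_i>1$ for $i\le j$, and therefore
$$\frac{u(\theta)G}{G}=(\lambda-a)^2+\theta\lambda+c=a+c-\sum_i\omega_i^2<a+c-j<0.$$
So $u(\theta)G$ has sign $(-1)^{j+1}$ at $\xi_j$. Near $+\infty$ its sign is $(-1)^r$. The signs alternate along $\eta_0,\ldots,\eta_M,\xi_M,\ldots,\xi_r,+\infty$, which gives $r+2$ distinct positive zeros.
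\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\nu\ge3$ with $\nu g\in\ZZ[n]$. For (a) we use setting (A). We put $\ell=1$, and let $\mathcal S$ and $\Qc_m$ be unimodular simplices of dimensions $\nu-1$ and $m$. For (b) we use setting (B). We put $\ell=2$ and
$$\mathcal S=\conv\bigl(\eb_1,\ldots,\eb_{\nu-2},-\eb_1-\cdots-\eb_{\nu-2}\bigr),\qquad
\Qc_m=\conv(\pm\eb_1,\ldots,\pm\eb_m).$$
Then $i(\mathcal S,n)$ is $\binom{n+\nu-1}{\nu-1}$ in (a), and $\binom{n+\nu-1}{\nu-1}-\binom n{\nu-1}$ in (b). In both cases
$$\sum_{n\ge0}i(\Qc_m,n)t^n=\frac1{(1-t)\rho^m}.$$

The polynomial $g(n)\,i(\mathcal S,n)$ is integer-valued. Indeed, $g-1\in\frac n\nu\ZZ[n]$, and in (b) also $g-g(-1)\in\frac{n+1}\nu\ZZ[n]$ with $g(-1)=\pm1$, while
$$\frac n\nu\binom{n+\nu-1}{\nu-1}=\binom{n+\nu-1}\nu,\qquad
\frac{n+1}\nu\binom n{\nu-1}=\binom{n+1}\nu.$$
By Lemma \ref{roots}, we can fix $N$ such that
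$$f(n)=g(n)\,i(\mathcal S,n)\,(1+\ell n)^N$$
has degree $s\ge4$ and $C_f$ has simple negative roots. For $m\geq s$, let $L_m(n)=f(n)\,i(\Qc_m,n)$. This polynomial is integer-valued, has degree $m+s$, and satisfies $L_m(0)=1$. Define $H_m$ by
\begin{equation}\label{Hm}
H_m(x)=(1-t)\rho^{m+s}\sum_{n\ge0}L_m(n)t^n
=(1-t)\rho^{m+s}f\Bigl(t\frac d{dt}\Bigr)\frac1{(1-t)\rho^m}.
\end{equation}

In (a), the two expressions show that $H_m$ is an integer polynomial of degree at most $s$. In (b), we have $L_m(-1-n)=(-1)^{m+s}L_m(n)$. So $(1+t)^{m+s}H_m(x)$ is a palindromic integer polynomial in $t$ of degree $m+s$, and hence $H_m\in\ZZ[x]$. The second expression in \eqref{Hm} shows that this palindromic polynomial is divisible by $(1+t)^{m-s}$. Its order of vanishing at $-1$ is $m+s-2\deg H_m$, so again $\deg H_m\le s$. In both cases $H_m(0)=1$.

Substitute $x=y/m$ in \eqref{Hm}, and regard everything as a power series in $y$. As $m\to\infty$, we have $mt\to y$ and $\rho^{m+s}\to e^{-\ell y}$, and $i(\Qc_m,n)/m^n\to\ell^n/n!$ for each $n$. Therefore
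$$H_m(y/m)\longrightarrow C_f(\ell y).$$
For large $m$, Theorem \ref{real} applies with $d=m+s$. It gives an IDP polytope $\Pc$, reflexive in (b), with $i(\Pc,n)=L_m(n)$. Thus \eqref{factor} holds with
$$\Qc=\mathcal S\times[0,1]^N\times\Qc_m\ \text{ in (a)},\qquad
\Qc=\mathcal S\times[-1,1]^N\times\Qc_m\ \text{ in (b)}.$$
In (b), the three factors are reflexive, and all their Ehrhart roots have real part $-1/2$. This is clear for the cube, and is known for the simplex $\mathcal S$ and the cross polytope $\Qc_m$ (\cite{BHW}, \cite{RV}).
\end{proof}

\begin{Corollary}\label{multi}
{\rm (a)} Let $\Tc$ be the set of negative integers. A finite multiset $\Lambda$ in $\CC\setminus\Tc$ is the multiset of roots outside $\Tc$ of some Ehrhart polynomial if and only if
\begin{itemize}
\item[(i)] its elements are algebraic, and any two conjugates over $\QQ$ that lie outside $\Tc$ have the same multiplicity in $\Lambda$;
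\item[(ii)] it has no element in $\NN$, and an even number of elements in each interval $(j,j+1)$, $j\in\NN$.
\end{itemize}

{\rm (b)} Let $\Tc$ be the line $\Re(z)=-1/2$. A finite multiset $\Lambda$ in $\CC\setminus\Tc$ is the multiset of roots outside $\Tc$ of the Ehrhart polynomial of some reflexive polytope if and only if it satisfies {\rm(i)} and {\rm(ii)} and is invariant under $\zeta\mapsto-1-\zeta$.
\end{Corollary}

\begin{proof}
The conditions are necessary by rationality, positivity on $\NN$, and the symmetry of reflexive polytopes. Conversely, take the distinct minimal polynomials of the elements of $\Lambda$, and raise each to the multiplicity given by (i). Let $g$ be their product, scaled so that $g(0)=1$. Its roots outside $\Tc$ form $\Lambda$, and it is positive on $\NN$ by (ii). In (b), the substitution $n\mapsto-1-n$ permutes the factors up to sign. So Theorem \ref{main} applies.
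\end{proof}

\begin{Corollary}\label{divide}
A polynomial $u\in\QQ[n]$ divides an Ehrhart polynomial if and only if it has no root in $\NN$. It divides the Ehrhart polynomial of a reflexive polytope if and only if it has no root in $\ZZ$. In particular, the set of all Ehrhart roots is $\overline{\QQ}\setminus\NN$, and for reflexive polytopes it is $\overline{\QQ}\setminus\ZZ$.
\end{Corollary}

\begin{proof}
Necessity follows from positivity and symmetry. For sufficiency, apply Theorem \ref{main} to a constant multiple of $u(n)^2$ or of $u(n)^2u(-1-n)^2$.
\end{proof}

\begin{Example}
Taking $g=(n^2-2)(n^2-3)/6$, we obtain an Ehrhart polynomial whose roots are $\pm\sqrt2$ and $\pm\sqrt3$, each simple, together with negative integers. By (ii), the pair $\pm\sqrt3$ cannot be omitted from this list. Taking $g=(n^2+1)(n^2+2n+2)/2$, we obtain a reflexive polytope with exactly four roots off the canonical line, namely $\pm\sqrt{-1}$ and $-1\pm\sqrt{-1}$.
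\end{Example}

\begin{Remark}
Ehrhart polynomials are closed under multiplication. The group they generate consists of all rational functions in $\QQ(n)$ that are finite and positive on $\NN$ and equal to $1$ at $0$. Indeed, write such a function in lowest terms as $u/v$ with $u(0)=v(0)=1$, and apply Theorem \ref{main} to $uv$ and to $v^2$.
\end{Remark}

\begin{Remark}
The dimension of $\Pc$ cannot be bounded in terms of $\deg g$ alone, since all roots have modulus $O(d^2)$ by \cite{Bra}. Our proof gives no explicit bound for it, and does not describe the roots in a fixed dimension. The polytopes constructed here need not be smooth, and we do not know whether Corollary \ref{multi}(a) holds for smooth polytopes.
\end{Remark}

\end{document}
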